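\documentclass{llncs}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\DeclareMathOperator\Ev{Ev}

\begin{document}
\title{Engel elements in regular branch groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  We describe the left Engel elements of every finitely generated regular
  branch group: for some prime $p$ and some $e\ge0$, they are the elements
  of order dividing $p^e$ in the largest normal $p$-subgroup. No such group
  is Engel, and in each regular branch automaton group one can decide
  whether an element is Engel. This extends Bartholdi's theorem on
  Grigorchuk's group, for which $p^e=2$.

  The exponent $e$ can be arbitrarily large, even for automaton groups. It
  is zero for all Gupta-Sidki groups, and more generally for all periodic
  multi-GGS groups.

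  The main step is to show that a finitely generated group which contains
  its own wreath product with a cyclic group of prime order is never Engel.
  No computer calculation is used.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
A group may satisfy a sequence of identities element by element without
satisfying any one of them throughout. Torsion groups of unbounded exponent
are the familiar example. We are concerned with the sequence of Engel words
\[E_0(x,y)=x,\qquad E_{c+1}(x,y)=[E_c(x,y),y],\]
where $[x,y]=x^{-1}y^{-1}xy$. An element $h$ of a group $G$ is \emph{(left)
Engel} if for every $g\in G$ there is a $c$ with $E_c(g,h)=1$. The group is
\emph{Engel} if all its elements are.

Bartholdi~\cite{bartholdi} proved that the Engel elements of the first
Grigorchuk group are those of order at most $2$, and that the Gupta-Sidki
$3$-group has none but the identity. In each case the proof rests on a
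tuple of group elements, found by computer, which reappears among the states
of its own iterated commutators. Both groups are \emph{regular branch}
(see~\S\ref{ss:automata}). We show that the form of the answer is the same
for all groups of that class. Write $O_p(G)$ for the largest normal
$p$-subgroup of $G$.

\begin{theorem}\label{thm:1}
  Let $G$ be a finitely generated regular branch group. There are a prime
  $p$ and an integer $e\ge0$ such that an element $h\in G$ is Engel if and
  only if $h\in O_p(G)$ and $h^{p^e}=1$. Moreover, $G$ is not Engel.
\end{theorem}

The theorem is deduced from a statement about abstract groups, in which
$C_n$ is the cyclic group of order $n$.

\begin{theorem}\label{thm:2}
  Let $p$ be a prime, and let $K$ be a finitely generated group with a
  subgroup isomorphic to $K\wr C_p$. For every large enough power $n$ of
  $p$, the generators of $C_n$ are not Engel in $K\wr C_n$. In particular,
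  $K$ is not Engel.
\end{theorem}

The known examples might suggest that $p^e\le2$ always holds. In fact the
bound has to depend on the group.

\begin{theorem}\label{thm:3}
  \textup{(i)} For every power $n$ of a prime $p$ there is a regular branch
  automaton $p$-group that has elements of order $n$, and in which every
  element of order dividing $n$ is Engel.

  \textup{(ii)} In every multi-GGS group, and in particular in the
  Gupta-Sidki $p$-group for every odd prime $p$, the identity is the only
  Engel element.
\end{theorem}

Two decision problems for an automaton group $G$ are posed
in~\cite{bartholdi}: whether some $E_c(g,h)$ is trivial for given $g,h$, and
whether a given $h$ is Engel. Gillibert~\cite{gillibert} constructed an
automaton group in which the first is undecidable. Theorem~\ref{thm:1}
settles the second for regular branch groups. It also disposes of their
\emph{right Engel} elements, those $g$ such that for every $h$ some
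$E_c(g,h)$ is trivial.

\begin{corollary}\label{cor}
  In each regular branch automaton group it is decidable whether a given
  element is Engel. A finitely generated regular branch group has no
  non-trivial right Engel element.
\end{corollary}

Finite Engel groups are nilpotent, whereas Golod~\cite{golod} constructed
finitely generated Engel groups that are not. One aim of~\cite{bartholdi}
was to look for more explicit examples among automaton groups.
Fern\'andez-Alcober, Noce and Tracey~\cite{fnt} proved that a branch group
with a non-trivial Engel element is virtually a $p$-group, and that its
Engel elements are then $p$-elements. They obtained the non-periodic case of
Theorem~\ref{thm:3}(ii); see also~\cite{fgn}, and~\cite{noce-tortora} for
the right Engel elements of Grigorchuk's group. They asked whether a
finitely generated branch group can be Engel, and whether it can have
non-trivial right Engel elements. Petschick~\cite{petschick:engel} answered
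by constructing finitely generated Engel branch groups on trees of growing
valency. By our results, the answer to both questions is negative for
regular branch groups.

Petschick's examples show that ``regular'' cannot be removed from
Theorem~\ref{thm:1}. Neither can finite generation, since the finitary
automorphisms of the binary tree form a locally nilpotent regular branch
group.

The passage from commutators to tuples, and the idea of looking for a tuple
that recurs, come from~\cite{bartholdi}, which builds on an example of
Bludov~\cite{bludov}. The new ingredient is a construction of such a tuple
in every group covered by Theorem~\ref{thm:2}. We show that iterated
commutators can evaluate arbitrarily long words while using a bounded number
of levels of the tree. We then let them evaluate a description of the tuple
itself. As in von Neumann's self-reproducing automata~\cite{vonneumann}, the
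description is used twice: it is executed, and it is copied.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Automaton groups}\label{ss:automata}
Groups act on the right, and $g^h=h^{-1}gh$. Let $X$ be a finite alphabet
with at least two letters, and let $g$ be an automorphism of the rooted tree
$X^*$. As in~\cite{bartholdi}, the \emph{state} $g@v$ at a vertex $v$ is
defined by $(vw)^g=v^gw^{g@v}$, and $v*g$ is the automorphism that acts as
$g$ below $v$ and trivially elsewhere. Thus $(v*g)^h=v^h*g^{h@v}$.

A group $G$ of automorphisms of $X^*$ is \emph{self-similar} if it contains
the states of its elements. It is an \emph{automaton group} if it is
generated by a finite set that is closed under taking states. It is
\emph{regular branch} if it is self-similar, is transitive on each level,
and has a subgroup $K$ of finite index with $x*K\le K$ for all $x\in X$.
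See~\cite{bgs} for background.

\subsection{Wreath products}
Let $P$ be a permutation group of a finite set $Y$. We picture an element
$g$ of $K\wr P=K^Y\rtimes P$ as a family of arrows $y\to y^g$, with
\emph{labels} $g@y\in K$. A label of a product is found by following a path
and multiplying the labels met; an arrow traversed backwards contributes the
inverse of its label. For $k\in K$, the element $y*k\in K^Y$ has label $k$
at $y$ and trivial labels elsewhere.

Fix a prime $p$. Let $W_m$ be the $m$-fold iterated wreath product of $C_p$.
It is a finite $p$-group acting transitively on $Y_m=\F_p^m$, and consists
of the maps which add to each coordinate a function of the preceding ones.
We have $(K\wr W_{m'})\wr W_m=K\wr W_{m+m'}$. We write $t$ for the map that
adds $1$ to the first coordinate.

\subsection{The difference map}
Tuples $A\in K^n$ are indexed by $\Z/n$. Define $D\colon K^n\to K^n$ by
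\[(DA)_i=A_i^{-1}A_{i+1},\]
and write $A^{(c)}=D^cA$. On the base group of $K\wr C_n$, this is
commutation with a generator of $C_n$. The \emph{lifetime} of $A$ is
$\ell(A)=\sup\{c:D^cA\ne1\}$, and $A$ is \emph{persistent} if
$\ell(A)=\infty$. Note that $\ell(A)\ge1$ exactly when $A$ is non-constant.

We have $A^{(c)}_i=w_c(A_i,\dots,A_{i+c})$, where $w_0=x_0$ and
\[w_{c+1}=w_c(x_0,\dots,x_c)^{-1}\,w_c(x_1,\dots,x_{c+1}).\]
The letter $x_0$ occurs exactly once in $w_c$. So does $x_c$, which is the
last letter and has exponent $1$.

We say that $A\in(K\wr P)^n$ \emph{covers} $B\in K^n$ \emph{in time}
$T\ge0$ if, after a cyclic shift of $A$, there are $v',v\in Y$ such that
each $A^{(T)}_i$ has an arrow $v'\to v$ with label $B_i$. For $c\ge1$, the
element $A^{(T+c)}_i$ then has a loop at $v$ with label $B^{(c)}_i$. Hence
\begin{equation}\label{eq:life}
  \ell(A)\ge\ell(B)+T\qquad\text{if $B$ is non-constant.}
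\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A construction of persistent tuples}\label{ss:construction}
This section proves Theorem~\ref{thm:2}. We identify $K\wr C_p$ with a
subgroup of $K$. By iteration, every $K\wr W_m$ becomes a subgroup of $K$.
The formulas
\[\varphi(k)=0*k,\qquad\delta(k)=\prod_{x\in\F_p}x*k\]
define endomorphisms of $K$. For $y\in Y_m$, the element $y*k$ is a
conjugate of $\varphi^m(k)$ by an element of $W_m$, and
$\delta^m(k)=\prod_{y\in Y_m}y*k$.

Throughout the section $n>1$ is a power of $p$. We say that $A\in K^n$
\emph{leads to} $B\in K^n$ if there is a chain of coverings from $A$ to $B$,
each taken in some $K\wr W_m$. The time of the chain is the sum of the times
of its steps. By~\eqref{eq:life},
\begin{equation}\label{eq:cycle}
  \text{a non-constant tuple that leads to itself in positive time is persistent.}
\end{equation}

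\subsection{Two preparatory lemmas}
The first lemma gathers the contents of a tuple into a single entry.

\begin{lemma}\label{lem:gather}
  For every $B\in K^n$ there is a tuple $U$ leading to $B$ with the
  following properties. The entries $U_i$ with $i\ne0$ lie in $W_{n-1}$ and
  do not depend on $B$. The entry $U_0$ is given by a word, depending only
  on $n$, in elements of $W_{n-1}$ and the $\varphi^{n-1}(B_j)^{\pm1}$. Each
  $B_j$ occurs once in this word.
\end{lemma}
\begin{proof}
  Define $B'\in(K\wr C_p)^n$ by
  \[B'_0=((-1)*B_0^{-1})(0*B_{n-1}),\qquad B'_1=t,\qquad
    B'_i=t^i(0*B_{i-1})\quad(1<i<n).\]
  Each $(DB')_i$ has an arrow $-1\to0$ with label $B_i$, so $B'$ covers $B$.
  After $j$ repetitions of this operation, the entries $1,\dots,j$ lie in
  $W_j$ and do not depend on $B$. Take $j=n-1$.\qed
\end{proof}

The second lemma inverts $D^T$ in a finite $p$-group, away from a small set
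of positions.

\begin{lemma}\label{lem:fill}
  Let $Q$ be a finite $p$-group. Let $T\le M\le n$ with $M$ a power of $p$,
  and let $I\subseteq\Z/n$ meet every residue class modulo $M$. For every
  $C\in Q^n$ there is $\Lambda\in Q^n$ with $\Lambda_1=\dots=\Lambda_T=1$
  and $\Lambda^{(T)}_i=C_i$ for all $i\notin I$.
\end{lemma}
\begin{proof}
  Suppose first that $Q=\F_p$. Identify $A\in Q^n$ with
  $\sum A_i\zeta^{-i}\in\F_p[\zeta]/(\zeta^n-1)$, so that $D$ is
  multiplication by $\zeta-1$. The image of $D^T$ contains the ideal
  generated by $(\zeta-1)^M=\zeta^M-1$. The $\zeta^{-i}$ with $i\in I$ span
  the quotient by this ideal, so the equations for $i\notin I$ have a
  solution. The kernel of $D^T$ has dimension $T$, and its elements are
  determined by their entries $1,\dots,T$. Subtracting one of them makes
  these entries vanish.

  In general, take a central subgroup $Z$ of order $p$. By induction there
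  is a solution modulo $Z$; lift it, keeping the entries $1,\dots,T$
  trivial. Since $D^T(\Lambda\Lambda')=D^T(\Lambda)D^T(\Lambda')$ for
  $\Lambda'\in Z^n$, the first case corrects the error.\qed
\end{proof}

\subsection{Long products at bounded depth}
The next lemma is the heart of the argument. The point is that the depth $d$
does not depend on the length $N$.

\begin{lemma}\label{lem:main}
  Let $\kappa,N\ge1$, and put $V=\F_p^\kappa$ and $d=\kappa+2$. There is a
  power $n$ of $p$, depending only on $p,\kappa,N$, with the following
  property. Let $Q$ be a finite $p$-subgroup of $K$, let $(g_z)_{z\in V}$ be
  elements of $K$ with $g_0=1$, and let $C\in K^n$ satisfy
  \[C_i\in Q\quad(i\ne0),\qquad C_0=g_{z_1}\cdots g_{z_N}.\]
  Then $C$ is covered in positive time by a non-constant
  $A\in(K\wr W_d)^n$ with
  \[A_i\in Q\wr W_d\quad(i\ne0),\qquad
    A_0=\pi\prod_{x\in\F_p,\,z\in V}(x,1,z)*g_z^{-1},\quad\pi\in W_d.\]
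  The elements $\pi$ and $A_i$ for $i\ne0$ depend only on $Q$, the $C_i$ for
  $i\ne0$, and the indices $z_1,\dots,z_N$.
\end{lemma}
\begin{proof}
  We shift indices, so that the exceptional entry of $C$ is $C_1$. The
  exceptional entry of $A$ will be $A_2$. Put $T=2N+6$ and $P=W_d$.

  Write the points of $Y_d$ as $(x,y,z)\in\F_p\times\F_p\times V$, and set
  $v'=(-1,0,0)$ and $v=(0,0,0)$. Let $s\in P$ subtract $1$ from $y$ when
  $x=-1$, and put $b=ts$. Let $\hat V\le P$ be the copy of $V$ that
  translates $z$ when $y=1$ and fixes the other points. We shall use the
  following facts.
  \begin{itemize}
  \item The group $P_0=\langle t\rangle\times\hat V$ preserves the
    coordinate $y$.
  \item The group $P_1=\langle t,s\rangle$ preserves the coordinate $z$.
  \item The element $b$ and all elements of $t\hat V$ map $v'$ to $v$.
  \item The element $b^{-1}$ maps $v'$ to a point with $y=1$.
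  \end{itemize}

  \emph{Step 1: the permutations.} For $\Pi\in P^n$, call
  $(\Pi_i^{(0)},\dots,\Pi_i^{(T-1)})$ its \emph{column} $i$. This column and
  $(\Pi_i,\dots,\Pi_{i+T-1})$ determine each other, and their entries
  generate the same subgroup. Put $\omega_i=\Pi_i^{(T)}$. Since
  $\Pi_{i+1}^{(c)}=\Pi_i^{(c)}\Pi_i^{(c+1)}$, column $i+1$ is the image of
  column $i$ under
  \[\rho(\omega_i)\colon(\pi_0,\dots,\pi_{T-1})\mapsto
    (\pi_0\pi_1,\dots,\pi_{T-2}\pi_{T-1},\pi_{T-1}\omega_i).\]
  Conversely, any sequence of $n$ letters $\omega_i\in P$ that returns some
  column to itself defines a tuple $\Pi$ with $D^T\Pi=\omega$.

  The maps $\rho(\omega_i)$ are triangular permutations of $P^T$. They lie
  in the $T$-fold iterated wreath product of the regular representation of
  $P$, which is a $p$-group. Let $M\ge T+5$ be a power of $p$ that is a
  multiple of its exponent, and let $n\ge M^3+M^2+M$ be a power of $p$.

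  In this paragraph, products and powers denote concatenation of sequences.
  Let $\mathsf u=t^T\,b\,t^{M-T-1}$, a sequence of $M$ letters. Let
  $\mathsf u'$ be obtained from $\mathsf u$ by replacing its first $T$
  letters by elements of $t\hat V$, to be chosen in Step~4. Put
  \[\omega_{-T}\,\omega_{-T+1}\cdots\omega_{n-T-1}
    =(\mathsf u')^M\,(t\,\mathsf u^M)^M\,t^{\,n-M^3-M^2-M}.\]
  The blocks $(\mathsf u')^M$ and $\mathsf u^M$ act trivially on columns.
  The other letters are copies of $t$, and their number is a multiple of
  $M$. So the whole sequence acts trivially, and it defines a tuple $\Pi$
  whose column $-T$ is trivial. Every $\omega_i$ maps $v'$ to $v$.

  Call \emph{port} the position that follows the first $b$ of one of these
  $M+1$ blocks. The ports are $1+j(M^2+1)$ for $0\le j\le M$, and any two
  are at cyclic distance at least $M^2>T+2$. The set $I$ of ports other than
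  $1$ meets every residue class modulo $M$.

  At the start of each block, the column has its entries in
  $\langle t\rangle$. So if $l$ is a port, the columns $l-1-T,\dots,l-1$
  have their entries in $P_0$, and
  $\Pi_l^{(T-1)}=\Pi_{l-1}^{(T-1)}b\in P_0b$. It follows that
  \begin{equation}\label{eq:port}
    \Pi_i\in P_0\quad(l-T\le i\le l+T-2),\qquad\Pi_{l+T-1}\in P_0b.
  \end{equation}

  \emph{Step 2: the labels.} By Lemma~\ref{lem:fill} there is
  $\Lambda\in Q^n$ with
  \[\Lambda_1=\dots=\Lambda_T=1,\qquad\Lambda_1^{(T)}=1,\qquad
    \Lambda_i^{(T)}=C_i\quad(i\notin I\cup\{1\}).\]
  Put $A_i=\Pi_i\,\delta^d(\Lambda_i)\,\xi_i$, where $\xi_i\in K^{Y_d}$ is
  trivial at all points with $y\ne1$, and
  \[\xi_i(x,1,z)=\begin{cases}
      g_z^{-1}&\text{if }i=2,\\
      q_i&\text{if }i\in I,\\
      1&\text{otherwise.}\end{cases}\]
  The elements $q_i\in Q$ will be chosen in Step~3. This tuple has the
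  required form. Each $A_i^{(T)}$ has an arrow $v'\to v$, so $D^TA\ne1$ and
  $A$ is non-constant. Let $L_i$ be the label of that arrow. We must arrange
  that $L_i=C_i$ for all $i$.

  The label $L_i$ is read along the path that starts at $v'$ and follows the
  word $w_T(A_i,\dots,A_{i+T})$. If this path meets no non-trivial value of
  any $\xi_j$, then $L_i=\Lambda_i^{(T)}$.

  \emph{Step 3: the positions other than $1$ and $2$.} If none of
  $i,\dots,i+T$ lies in $I\cup\{2\}$, then $L_i=\Lambda^{(T)}_i=C_i$.

  Suppose that $l-T\le i\le l-1$ for a port $l$. By~\eqref{eq:port}, all
  letters of the word except the last preserve $y$, and the last letter
  leads to $v$. So the path stays in $y=0$, and again
  $L_i=\Lambda^{(T)}_i=C_i$.

  Suppose finally that $i\in I$. We have
  \[w_T=x_{T-1}^{-1}\;w'(x_0,\dots,x_{T-2})\;w_{T-1}(x_1,\dots,x_T)\]
  for a word $w'$ that contains $x_0$ exactly once. By~\eqref{eq:port}, the
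  first letter takes $v'$ to a point with $y=1$, and the path stays in $y=1$
  while it follows $w'$. Hence $L_i=q'q_i^{\pm1}q''$, with $q',q''\in Q$
  depending only on $\Lambda$. We choose $q_i$ so that $L_i=C_i$.

  \emph{Step 4: the positions $1$ and $2$.} Put $T'=T-3=2N+3$. Define
  $\sigma_c\in V$ by $\sigma_{2j+1}=-z_j$ for $1\le j\le N$, and
  $\sigma_c=0$ for all other $c$. Put $\eta_c=\sigma_c-\sigma_{c-1}$, so
  that $\eta_1=0$ and $\eta_c=0$ for $c\ge T'$.

  Since $\Pi_{-T}=\dots=\Pi_{-1}=1$, the letters
  $\omega_{-T},\dots,\omega_{-1}$ determine $\Pi_0,\dots,\Pi_{T-1}$ one
  after another, and conversely. This bijection of $P_0^T$ respects the
  decomposition $P_0=\langle t\rangle\times\hat V$. We may therefore choose
  $\mathsf u'$ so as to give column $0$ any $V$-components we like. We take
  $\eta_c-\eta_{c+1}+\eta_{c+2}-\cdots$ as the $V$-component of
  $\Pi_0^{(c)}$. This has two consequences.
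  \begin{itemize}
  \item For $c\le T-2$, the element $\Pi_1^{(c)}=\Pi_0^{(c)}\Pi_0^{(c+1)}$
    has $V$-component $\eta_c$.
  \item For $c\ge T'$ we have $\Pi_0^{(c)}\in\langle t\rangle$. As
    $\omega_0,\dots,\omega_4\in P_1$, we get $\Pi_i^{(T')}\in P_1$ for
    $0\le i\le5$.
  \end{itemize}

  The entries $A_1,\dots,A_{T-1}$ lie in a direct product
  $\langle t\rangle\times(K\wr V)$, whose second factor acts on the points
  with $y=1$, in the same way for every $x$. For $c\le T'$, let
  $h_c,h'_c\in K\wr V$ be the components of $A_1^{(c)}$ and $A_2^{(c)}$ in
  the second factor. Their translation parts are $\eta_c$ and
  $\eta_c+\eta_{c+1}$. The entries $A_3,\dots,A_{T-1}$ have trivial labels,
  so $h_{c+1}=h_c^{-1}h'_c$ and $h'_{c+1}\in(h'_c)^{-1}V$ for $c<T'$.

  Write $h[z]$ for the label of the arrow of $h$ that \emph{ends} at $z$.
  Then $h_0[z]=1$ and $h'_0[z]=g_z^{-1}$, and
  \[h_{c+1}[z]=h_c[z-\eta_{c+1}]^{-1}h'_c[z],\qquad
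    h'_{c+1}[z]=h'_c[z-\eta_{c+1}-\eta_{c+2}]^{-1}.\]
  The second recursion gives
  \[h'_c[z]=(g_{z-\sigma_c-\sigma_{c+1}})^{(-1)^{c+1}}.\]
  For $H_c=h_c[\sigma_c]$, the first one then becomes
  \[H_0=1,\qquad H_{c+1}=H_c^{-1}(g_{-\sigma_c})^{(-1)^{c+1}}.\]
  Thus $H_2=1$, and $H_{2j+2}=H_{2j}\,g_{z_j}$ for $1\le j\le N$. So
  $H_{2N+2}=C_1$, and
  \begin{equation}\label{eq:tip}
    h_{T'}[0]=C_1^{-1},\qquad h'_{T'}[0]=1.
  \end{equation}

  Put $F_i=A_i^{(T')}$. The labels $L_1$ and $L_2$ are read along
  $w_3(F_1,\dots,F_4)$ and $w_3(F_2,\dots,F_5)$, and both paths stay in
  $z=0$. On the arrows in $z=0$, each $F_i$ with $2\le i\le5$ has the
  constant label $\Lambda_i^{(T')}$. For $i\ge3$ this holds because no
  non-trivial $\xi_j$ is involved. For $i=2$ it follows from~\eqref{eq:tip}
  and $\Lambda_2^{(T')}=1$. Hence $L_2=\Lambda_2^{(T)}=C_2$.

  Next, $\Lambda_i^{(T')}=1$ for $i=1,2,3$, and therefore
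  $\Lambda_4^{(T')}=\Lambda_1^{(T)}=1$. So in
  \[w_3(F_1,\dots,F_4)=F_3^{-1}F_2F_1^{-1}F_2F_3^{-1}F_2F_3^{-1}F_4\]
  only the letter $F_1^{-1}$ contributes to $L_1$. By~\eqref{eq:port} we
  have $\Pi_3^{(T')}\in P_0b$ and $\Pi_2^{(T')}\in P_0$, so this letter is
  traversed in $y=1$. Now~\eqref{eq:tip} gives $L_1=C_1$.

  None of $\Pi$, $\Lambda$ and the $q_i$ depends on the elements $g_z$,
  which proves the last assertion.\qed
\end{proof}

\subsection{Programs}
A \emph{program of width $k$} is a finite sequence of instructions acting on
$k$ registers, each of which holds an element of $K$. An instruction
overwrites a register with the product of two registers, the inverse of a
register, or $1$. The \emph{length} of the program is its number of
instructions. For an input $f\in K^k$, the output $\mathscr P(f)$ of a
program $\mathscr P$ is the final content of the first register.

\begin{proposition}\label{prop:program}
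  For every $k$ there is $d$ such that, for every $\beta\ge1$, some power
  $n$ of $p$ has the following property. Let $Q$ be a finite $p$-subgroup of
  $K$ and let $C_1,\dots,C_{n-1}\in Q$. Let $\mathscr P$ be a program of
  width $k$ and length at most $\beta J$, where $J\ge1$. Put $m=dJ$ and
  $\nu=2pk$.

  Then there are $A_1,\dots,A_{n-1},q_0,\dots,q_\nu\in Q\wr W_m$ such that,
  for every $f\in K^k$, the tuple $A$ with
  \[A_0=q_0F_1q_1\cdots F_\nu q_\nu\]
  is non-constant and leads in positive time to
  $(\mathscr P(f),C_1,\dots,C_{n-1})$. Here the list $F_1,\dots,F_\nu$
  consists, for $i=1,\dots,k$ in turn, of $p$ copies of $\varphi^m(f_i)$
  followed by $p$ copies of its inverse.
\end{proposition}
\begin{proof}
  Choose $\kappa$ with $p^\kappa\ge2k+\nu+2$, and put $d=\kappa+2$. Take $n$
  from Lemma~\ref{lem:main} with $N=\nu2^\beta+\nu+1$. Cut $\mathscr P$ into
  $J$ pieces of length at most $\beta$. Let $f^{[j]}$ be the contents of the
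  registers before the last $j$ pieces, so that $f^{[J]}=f$. Each
  $f_i^{[j]}$ is a word of length at most $2^\beta$ in $f^{[j+1]}$. Put
  $Q_j=Q\wr W_{dj}$.

  We construct tuples $A^{[j]}$, starting from
  $A^{[0]}=(\mathscr P(f),C_1,\dots,C_{n-1})$. The entries of $A^{[j]}$ at
  non-zero positions will lie in $Q_j$. Its entry at $0$ will be a product
  of at most $\nu$ letters $\varphi^{dj}(f_i^{[j]})^{\pm1}$ and at most
  $\nu+1$ elements of $Q_j$. Only the values of these letters will depend on
  $f$.

  Given $A^{[j]}$, substitute the words for the $f_i^{[j]}$. This writes
  $A_0^{[j]}$ as a product of at most $N$ factors, each of which is one of
  the $2k$ elements $\varphi^{dj}(f_i^{[j+1]})^{\pm1}$ or one of $\nu+1$
  elements of $Q_j$. Index these $2k+\nu+1$ elements as $g_z$ with distinct
  $z\ne0$, set the other $g_z$ equal to $1$, and pad the product with $g_0$.
  Lemma~\ref{lem:main} gives a non-constant tuple $A^{[j+1]}$ that covers
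  $A^{[j]}$ in positive time.

  The factors $(x,1,z)*g_z^{-1}$ of its entry at $0$ commute with each
  other. Those coming from the chosen elements of $Q_j$ lie in $Q_{j+1}$.
  The remaining non-trivial ones are conjugates, under $W_d$, of the
  $\varphi^{d(j+1)}(f_i^{[j+1]})^{\pm1}$, with $p$ of each sign for each
  $i$. We put them in the stated order. Finally we take $A=A^{[J]}$.\qed
\end{proof}

\subsection{A tuple that reproduces itself}
We now use finite generation. Fix a finite symmetric generating set $S$ of
$K$ that contains $1$ and $t$. Choose $L$ such that every element of
$\varphi(S)\cup\delta(S)$ has length at most $L$ over $S$. Every element of
$W_m$ has the form $\prod_x\varphi(g_x)^{t^x}\cdot t^j$ with
$g_x\in W_{m-1}$. By induction, it has length at most $\lambda^m$, where
$\lambda=pL+3p^2$.

Fix $a$ such that $\{0,\dots,2p\}\times S\times\{0,1\}$ can be identified
with a subset of $\F_p^a$. We also regard each $z\in\F_p^a$ as a
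translation, and hence as an element of $W_a\le K$. Put $\epsilon_j=1$ for
$1\le j\le p$, and $\epsilon_j=-1$ for $p<j\le2p$.

The next lemma gives one short program that can produce any long word,
together with a deeper copy of the element $\theta$ describing that word.

\begin{lemma}\label{lem:copy}
  There are integers $k$ and $\gamma$ such that, for all $r,l,l'\ge1$, some
  program of width $k$ and length at most $\gamma(r+l+l')$ has the following
  property. Write $Z(\theta)$ for its output on the input
  $(S,\theta,1,\dots,1)$. For all words $u_0,\dots,u_{2p}$ over
  $S\cup\varphi^{l'}(S)$, of total length at most $p^r$, there is
  $\theta\in K$ such that $Z(\theta)$ lies in $K\wr W_{r+a}$ and has a loop
  at $0\in Y_{r+a}$ with label
  \begin{equation}\label{eq:shape}
    u_0\,\varphi^l(\theta)^{\epsilon_1}\,u_1\cdots
    \varphi^l(\theta)^{\epsilon_{2p}}\,u_{2p}.
  \end{equation}
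\end{lemma}
\begin{proof}
  The element $\tau=\varphi^{r-1}(t)\cdots\varphi(t)\,t$ of $W_r$ is a cycle
  of length $p^r$ on $Y_r$. Let $o_j$ be the image of $0$ under $\tau^j$.
  For a word $w=z_0\dots z_{p^r-1}$ over $\F_p^a$, define
  \begin{equation}\label{eq:tape}
    \theta_w=\prod_jo_j*z_j=\prod_j\tau^{-j}\varphi^r(z_j)\tau^j
    =\prod_j\big(\varphi^r(z_j)\tau^{-1}\big),
  \end{equation}
  with factors in order of increasing $j$. The last equality uses
  $\tau^{p^r}=1$. For a map $R\colon\F_p^a\to K$, put
  \[R(w)=R(z_0)\cdots R(z_{p^r-1}),\qquad\tilde R=\prod_zz*R(z),\qquad
    \Ev_R(\theta)=\big(\theta\,\delta^r(\tilde R)\,\theta^{-1}\tau\big)^{p^r}.\]
  The element $\theta_w\delta^r(\tilde R)\theta_w^{-1}$ has a loop at
  $(o_j,0)\in Y_r\times Y_a$ with label $R(z_j)$. Therefore
  $\Ev_R(\theta_w)$ has a loop at $(o_0,0)=0$ with label $R(w)$.

  For $0\le j\le2p$, let $R_j$ send $(j,s,0)$ to $s$, send $(j,s,1)$ to
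  $\varphi^{l'}(s)$, and send all other letters to $1$. Let
  $R_*(z)=\varphi^l(\varphi^r(z)\tau^{-1})$. Define
  \[Z(\theta)=\Ev_{R_0}(\theta)\prod_{j=1}^{2p}
    \Big(\Ev_{R_*}(\theta)^{\epsilon_j}\Ev_{R_j}(\theta)\Big).\]
  Given $u_0,\dots,u_{2p}$, let $w$ spell these words in turn, with the
  letters of $u_j$ tagged by $j$, and pad $w$ with $(0,1,0)$. Then
  $R_j(w)=u_j$, and $R_*(w)=\varphi^l(\theta_w)$ by~\eqref{eq:tape}. So
  $\theta=\theta_w$ gives the label~\eqref{eq:shape}.

  It remains to compute $Z(\theta)$ by a program. Suppose that some
  registers hold $\psi(S)$ for an endomorphism $\psi$ of $K$. A bounded
  number of instructions produces $\psi\varphi(S)$ or $\psi\delta(S)$, by
  evaluating fixed words in these registers. So if $\psi$ is a composition
  of $j$ maps from $\{\varphi,\delta\}$, then $\psi(S)$ can be computed in
  bounded width and length $O(j)$. The element
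  $\psi(\tau)=\psi\varphi^{r-1}(t)\cdots\psi(t)$ takes $O(r)$ more
  instructions.

  We have $z*R(z)=\varphi^a(R(z))^z$. For each of our maps $R$, the element
  $\delta^r(\tilde R)$ is therefore a product of boundedly many elements
  $\psi(s)$ and $\psi(\tau)^{-1}$, with $s\in S$ and $j\le2r+a+l+l'$.
  Raising to the power $p^r$ takes $O(r)$ instructions and bounded width.
  All these bounds are independent of $r,l,l'$.\qed
\end{proof}

We can now prove Theorem~\ref{thm:2}. The order in which the constants are
chosen matters. Take $k,\gamma$ from Lemma~\ref{lem:copy}, and $d$ from
Proposition~\ref{prop:program}. Choose an integer $r_0$ with
$p^{r_0}\ge2p\lambda$, and put $\beta=\gamma(2r_0+2)d+1$. Take $n$ from
Proposition~\ref{prop:program}. Finally let $J$ be large, and put
\[m=dJ,\qquad r=r_0m,\qquad l=m+n-1,\qquad l'=m+r+a.\]
The program $\mathscr P$ of Lemma~\ref{lem:copy} has length at most
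$\gamma((2r_0+2)dJ+n+a)$. This is at most $\beta J$ once
$J\ge\gamma(n+a)$.

Let $U_1,\dots,U_{n-1}\in W_{n-1}$ be the entries given by
Lemma~\ref{lem:gather}, which depend only on $n$. Apply
Proposition~\ref{prop:program} to $\mathscr P$, with
$Q=\varphi^{r+a}(W_{n-1})$ and $C_i=\varphi^{r+a}(U_i)$. For every
$\theta\in K$, the input $(S,\theta,1,\dots,1)$ gives a non-constant tuple
$A(\theta)$ that leads in positive time to
\[C(\theta)=(Z(\theta),C_1,\dots,C_{n-1}).\]
By Lemma~\ref{lem:gather}, some tuple
$U(\theta)=(U_0(\theta),U_1,\dots,U_{n-1})$ leads to $A(\theta)$.

Only the entry $A_0(\theta)$ of $A(\theta)$ involves $\theta$. It occurs
once in $U_0(\theta)$, and the sequence of signs $\epsilon_j$ is unchanged
by inverting a word. Hence $U_0(\theta)$ has the form~\eqref{eq:shape}, with
elements $u_0,\dots,u_{2p}$ \emph{that do not depend on $\theta$}.

We estimate their lengths over $S\cup\varphi^{l'}(S)$ as $J\to\infty$.
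Implied constants may depend on $n$, but not on $J$. An element of
$Q\wr W_m$ is the product of an element of $W_m$ and of $p^m$ conjugates,
under $W_m$, of elements of $\varphi^m(Q)=\varphi^{l'}(W_{n-1})$. Its length
is thus at most
\[\lambda^m+p^m(2\lambda^m+\lambda^{n-1})=O((p\lambda)^m).\]
The elements of $\varphi^m(S)$ have length at most $\lambda^m$. Applying
$\varphi^{n-1}$ multiplies lengths by at most $L^{n-1}$, because $\varphi$
commutes with $\varphi^{l'}$. The $u_j$ are products of boundedly many such
images and elements of $W_{n-1}$. Their total length is therefore
$O((p\lambda)^m)$, which is at most $(2p\lambda)^m\le p^r$ for large $J$.

Lemma~\ref{lem:copy} now gives $\theta$ such that $Z(\theta)$ has a loop at
$0\in Y_{r+a}$ with label $U_0(\theta)$. Each $C_i$ has a loop there with
label $U_i$. So $C(\theta)$ covers $U(\theta)$ in time $0$. The tuple
$A(\theta)$ thus leads to itself in positive time, and it is persistent
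by~\eqref{eq:cycle}.

Repeating this tuple periodically gives a persistent tuple in $K^n$ for
every larger power $n$ of $p$. Hence the generators of $C_n$ are not Engel
in $K\wr C_n$. For $n=p^j$, the group $W_j$ contains a cycle of length $n$,
so $K\wr C_n\le K\wr W_j\le K$. Therefore $K$ is not Engel, and
Theorem~\ref{thm:2} is proved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:1}}\label{ss:proof}
Let $G$ be finitely generated and regular branch, with $K$ as in the
definition. Then $K$ is infinite and finitely generated, and $v*K\le K$ for
every vertex $v$. The following two reductions are in essence those
of~\cite{bartholdi} and~\cite[\S3]{fnt}.

\begin{lemma}\label{lem:orbit}
  Let $h\in G$ be Engel, and let the $h$-orbit of a vertex $v$ have length
  $n$. If $H\le K$ is centralized by $h^n@v$, then $H^n$ contains no
  persistent tuple.
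\end{lemma}
\begin{proof}
  The element $h^n$ centralizes $v*H$, so
  $g(A)=\prod_{i\in\Z/n}(v*A_i)^{h^{-i}}$ is well defined for $A\in H^n$.
  Its factors have disjoint supports. Hence $g(A)\ne1$ if $A\ne1$, and
  $[g(A),h]=g(DA)$.\qed
\end{proof}

\begin{lemma}\label{lem:cyclic}
  Let $H$ be a non-trivial group and let $n\ge2$. If $H^n$ contains no
  persistent tuple, then $n$ is a power of a prime $p$, and $H$ is a
  $p$-group.
\end{lemma}
\begin{proof}
  Suppose that a cyclic subgroup of $H$ maps onto $\F_q$, for a prime $q$.
  Then $D$ is nilpotent on $\F_q^n$, so $\zeta^n-1$ divides a power of
  $\zeta-1$ in $\F_q[\zeta]$. This forces $n$ to be a power of $q$. So
  exactly one prime $q$ occurs, and every cyclic subgroup of $H$ is a finite
  $q$-group.\qed
\end{proof}

If $G$ has no non-trivial Engel element, Theorem~\ref{thm:1} holds with
$e=0$. Otherwise, let $h\ne1$ be any Engel element. Let $v_0$ be any vertex
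moved by $h$, with orbit of length $n_0$.

The state $h^{n_0}@v_0$ lies in $G$. If it had infinite order, one of its
powers would generate an infinite cyclic subgroup $H\le K$, contradicting
Lemmas~\ref{lem:orbit} and~\ref{lem:cyclic}. So it has finite order, and the
vertices below $v_0$ have $h$-orbits of bounded length. Choose one of them,
$v$, whose orbit has the greatest length $n$. Then $n_0$ divides $n$, and
$h^n@v=1$. By Lemma~\ref{lem:orbit}, $K^n$ contains no persistent tuple. By
Lemma~\ref{lem:cyclic}, $K$ is a $p$-group and $n$ is a power of $p$. The
prime $p$ is determined by $K$.

Take $t\in K$ of order $p$, and a vertex $u$ that it moves. Then
$\langle t,u*K\rangle$ is a subgroup of $K$ isomorphic to $K\wr C_p$. By the
construction of~\S\ref{ss:construction}, there is a largest $e$ such that
$K^{p^e}$ contains no persistent tuple. Thus $n_0$ divides $p^e$. Since
$v_0$ was arbitrary, $h^{p^e}=1$.

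Let $K_0$ be the normal core of $K$ in $G$, a normal $p$-subgroup of finite
index. By Baer's theorem, the Engel elements of a finite group lie in its
Fitting subgroup~\cite[12.3.7]{robinson}. So the $p$-element $hK_0$ lies in
$O_p(G/K_0)$, and $h\in O_p(G)$.

Conversely, let $h\in O_p(G)$ satisfy $h^{p^e}=1$, and let $g\in G$. We have
$[g,h]\in O_p(G)$, and $O_p(G)/K_0$ is a finite $p$-group. Hence
$g'=E_c(g,h)$ lies in $K_0$ for some $c$. The tuple with entries
$A_i=(g')^{h^i}$ belongs to $K^{p^e}$, and $A_0^{(j)}=E_{c+j}(g,h)$. It is
not persistent, so $h$ is Engel.

Finally, $K$ is not Engel by Theorem~\ref{thm:2}, so neither is $G$. This
completes the proof of Theorem~\ref{thm:1}.

\medskip
We turn to Corollary~\ref{cor}. Automaton groups have a decidable word
problem, so the condition $h^{p^e}=1$ can be tested. If $G$ has non-trivial
Engel elements, then $O_p(G)$ has finite index, and membership in it can be
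tested in a fixed finite quotient.

Suppose that $G$ has a non-trivial right Engel element. Its inverse is left
Engel~\cite[12.3.1]{robinson}, so $K$ is not Engel by the proof above. Every
rigid level stabilizer of $G$ contains a copy of $K$. But
by~\cite[Theorem~C]{fnt}, a weakly branch group none of whose rigid level
stabilizers is Engel has no non-trivial right Engel element. This is a
contradiction.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Other examples}
\subsection{Engel elements of large order}
We prove Theorem~\ref{thm:3}(i), for $n>1$. The idea of forcing strong
contraction by placing the non-trivial states of a generator far apart is
due to Petschick~\cite{petschick:period}.

Put $R=2^{2n+1}+1$. Take as alphabet $X=(\Z/p^2)^r$, with the Hamming
distance. For large $r$ there are points $x_0=0,x_1,\dots,x_r$ of $X$, at
mutual distance at least $R$, whose differences $x_i-x_j$ for $i\ne j$ are
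all distinct. Indeed, choose them one at a time. The new point must avoid at
most $r+1$ balls of radius $R$, the points $x_i+x_j-x_k$, and the solutions
of $2x=x_i+x_j$. This excludes at most $2^r$ times a polynomial in $r$
points, while $|X|\ge4^r$.

For $1\le i\le r$, let $g_i$ translate the first letter of a word by the
$i$th basis vector. Let $g_0$ fix the first letter, with states
$g_0@x_i=g_i$ for $0\le i\le r$ and trivial states elsewhere. All these
elements have order $p^2$. They generate an automaton group $G$.

Let $b_i$ be the conjugate of $g_0$ by the translation by $-x_i$, so that
$b_i@0=g_i$. The stabilizer of the first level thus maps onto $G$ at the
vertex $0$, and $G$ is transitive on every level. For $i\ne0$, the only
letter at which both $b_0$ and $b_i$ have a non-trivial state is $0$. Hence
$[b_0,b_i]=0*[g_0,g_i]$. The elements $[g_0,g_i]$ normally generate the
derived subgroup $G'$, so conjugation gives $x*G'\le G'$ for all $x\in X$.
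Since $G/G'$ is finite, $G$ is regular branch.

Let $\|g\|$ be the least number of factors in an expression of $g$ as a
product of powers of the $g_i$. To compute $g@x$, follow the path from $x$
along such an expression. A power of $g_i$ with $i\ne0$ moves the current
point by distance at most $1$. A power of $g_0$ contributes a power of $g_i$
if the current point is $x_i$, and contributes nothing if it is none of the
$x_i$. Contributions from different points $x_i$ are separated by at least
$R$ factors. Therefore
\[\|g@x\|\le1+\|g\|/R.\]

We show that no $A\in G^n$ is persistent, by induction on
$\mu=\max_i\|A_i\|$. Since $(\zeta-1)^n\equiv\zeta^n-1$ modulo $p$, the map
$D^{2n}$ kills every $n$-tuple in an abelian group of exponent dividing
$p^2$. So the entries of $B=D^{2n}A$ fix the first level, and it suffices to
show that none of the tuples $(B_i@x)_i$ is persistent. We have
$\|B_i\|\le2^{2n}\mu$.

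If $\mu\ge2$, then $\|B_i@x\|<1+\mu/2\le\mu$, and induction applies. If
$\mu\le1$, the paths computing the $B_i@x$ stay within distance $2^{2n}$ of
$x$. This ball contains at most one of the points $x_j$. So all the $B_i@x$
lie in a single cyclic group $\langle g_j\rangle$, and $D^{2n}$ kills the
tuple.

By Lemma~\ref{lem:cyclic}, $G$ is a $p$-group. If $h^n=1$ and $g\in G$, the
tuple $(g^{h^i})_i$ is not persistent, so $h$ is Engel. As
in~\S\ref{ss:proof}, the group $G'$ contains $G'\wr C_p$, and hence every
$W_m$. So $G$ has elements of order $n$.

\subsection{Multi-GGS groups}
Let $p$ be odd and $X=\F_p$, and let $a$ add $1$ to the first letter. A
non-zero vector $(\alpha_x)_{x\ne0}$ over $\F_p$ defines an automorphism $b$
of order $p$, which fixes the first letter and has states $b@0=b$ and
$b@x=a^{\alpha_x}$ for $x\ne0$. A \emph{multi-GGS group} is generated by $a$
and one or more automorphisms of this kind.

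Non-periodic multi-GGS groups have no non-trivial Engel
element~\cite[Corollary~D]{fnt}. A periodic multi-GGS group $G$ is a
$p$-group, and is regular branch over $\gamma_3(G)$~\cite[\S3]{akt}. By
Theorem~\ref{thm:1}, it remains to find one element of order $p$ in $G$ that
is not Engel.

Choose $i\ne0$ with $\alpha_{-i}\ne0$, and then $j$ with $j\alpha_{-i}=-i$.
Put $g=a^i$ and $h=b^j$. Both $[g,h]$ and $h$ fix the vertex $0$, with
states
\[[g,h]@0=a^{-j\alpha_{-i}}h=gh\ne1,\qquad h@0=h.\]
Since $[gh,h]=[g,h]^h$, we obtain
\[E_{c+1}(g,h)@0=E_c(gh,h)=E_c(g,h)^h\qquad(c\ge1).\]
By induction no $E_c(g,h)$ is trivial. This proves
Theorem~\ref{thm:3}(ii).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Closing remarks}
In bounding the order of an Engel element, we used self-similarity and the
finite index of $K$ only to exclude states of infinite order. The same proof
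therefore applies to any group of automorphisms of $X^*$ that contains a
non-trivial finitely generated subgroup $K$ with $x*K\le K$ for all
$x\in X$. It shows that the Engel elements of finite order in such a group
have bounded order.

The upper bound on $e$ that comes out of~\S\ref{ss:construction} is very
large. It does not recover the value $e=1$ for Grigorchuk's group, which
still relies on the calculation in~\cite{bartholdi}. We do not know whether
$e$ can be computed from an automaton generating $G$. The algorithm of
Corollary~\ref{cor} accordingly depends on the group.

We have not decided whether there is a non-nilpotent Engel automaton group.
By Theorems~\ref{thm:1} and~\ref{thm:2}, such a group would contain no
finitely generated regular branch group, and no finitely generated group $K$
in which $K\wr C_p$ embeds.

\end{document}
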